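# Slow surface diffusion and shape selection in aggregation equations with saturating mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlocal aggregation with saturating mobility has a large family of stationary saturated sets. We determine how these sets move when a diffusion of size $\varepsilon$ is added. On the time scale $1/\varepsilon$, in every dimension $d\ge2$, their boundaries follow the nonlocal surface diffusion law $V=\operatorname{div}_\Gamma(\nabla_\Gamma\phi/\partial_\nu\phi)$ for as long as this flow has a classical solution. The law depends neither on the mobility nor on the form of the diffusion, and the kernel may have a Newtonian singularity. For the volume-filling Keller–Segel model, this justifies the interface motion found formally by Burger, Dolak-Struss and Schmeiser in 2008, with the optimal $L^1$ error $O(\varepsilon)$. For the quadratic potential in the plane, we also prove that every solution approaches a saturated disk at a rate proportional to $\varepsilon$, up to an error that vanishes with $\varepsilon$.

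## 1. Introduction

We study the equation
$$\partial_t\rho-\operatorname{div}\big(m(\rho)\nabla\phi_\rho\big)=\varepsilon\,\Delta\Phi(\rho)\qquad\text{in }(0,\infty)\times\Omega,\quad \Omega\subset\mathbb R^d,\ d\ge2. \tag{1.1}$$
The density $\rho$ takes values in $[0,1]$ and generates the potential $\phi_\rho$. We write $u_\rho=\nabla\phi_\rho$, and $\phi_E$, $u_E$ when $\rho=1_E$.

For $\varepsilon=0$, a patch $1_E$ is an entropy equilibrium exactly when $\partial_\nu\phi_E\ge0$ on $\partial E$, where $\nu$ is the outer normal. Perugini and Radici [19] proved this in the plane. For the quadratic potential they also showed that solutions converge to a star-shaped patch, which need not be a disk. The inviscid equation thus leaves the shape undetermined. We ask how a small diffusion determines it, and on what time scale.

**Assumption 1.1 (Mobility and diffusion).** The mobility $m$ is Lipschitz on $[0,1]$, positive on $(0,1)$, and $m(0)=m(1)=0$. The function $\Phi\in C^1([0,1])$ satisfies $\Phi(0)=0$, $\Phi(1)=1$ and $\Phi'>0$ on $(0,1)$. We speak of the *nondegenerate case* if $\Phi(r)=r$ and $m(r)\ge c_0r(1-r)$ with $c_0>0$.

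**Assumption 1.2 (Interaction).** One of the following holds.

**(A)** $\Omega=\mathbb R^d$ and $u_\rho=\nabla W*\rho$, with $W=k_0N+W_0$, $k_0\in\mathbb R$ and $\Delta N=\delta_0$. The function $W_0$ is smooth away from $0$, and $\nabla W_0$, $D^2W_0$ are bounded on $\{|z|\ge1\}$. For some $\gamma\in(0,1)$ and all $j\ge1$,
$$|D^jW_0(z)|\le C_j|z|^{2-d+\gamma-j}\qquad(0<|z|\le1).$$

**(B)** $\Omega$ is smooth and bounded, and $\phi_\rho=-S$, where $-\Delta S+S=\rho$. Both $S$ and $\rho$ satisfy no-flux boundary conditions.

Case (A) contains all smooth $W\in W^{2,\infty}$, the Newtonian, Bessel and Morse kernels, and $|z|^\alpha/\alpha$ for $2-d<\alpha\le1$. Case (B), with $m(r)=r(1-r)$ and $\Phi(r)=r$, is the volume-filling Keller–Segel model.

A *weak solution* is a function $\rho\in C([0,\infty);L^1(\Omega))$ with $0\le\rho\le1$ and $\Phi(\rho)\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$ that satisfies (1.1) against test functions in $H^1(\Omega)$. Such solutions conserve mass. For constructions see [18, 19, 21]. Our results apply to any weak solution.

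### 1.1. Related Literature

**Volume-filling chemotaxis with small diffusivity.** Dolak and Schmeiser [9] studied the inviscid limit and the slow motion of plateaus in one dimension. Burger, Dolak-Struss and Schmeiser [5] found by formal expansions that, in several dimensions, plateau boundaries move by a surface diffusion law. The idea of such a law is theirs, and to our knowledge it has not been proved. The rigorous small-diffusion limits of Perthame and Dalibard [18] and of Zhang [21] concern bounded time intervals, on which this motion is invisible.

**Long-time behaviour with saturation.** Convergence to equilibrium for saturated drift–diffusion with a prescribed potential is proved in [7, 10]. A self-consistent potential is left open in [7]. For the Fermi–Dirac–Fokker–Planck equation, whose quadratic potential is prescribed, convergence rates at fixed diffusivity are obtained in [8, 1].

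**Sharp-interface limits.** When the range of the kernel shrinks to zero, Keller–Segel models lead to flows driven by surface tension [16, 17]. Curvature-driven surface diffusion arises formally from the degenerate Cahn–Hilliard equation [6]. In our problem the kernel is fixed and there is no surface tension. We take the use of calibrations, tilt-excess and distance-weighted errors from Fischer, Hensel, Laux and Simon [11, 12, 13]; see also [14].

### 1.2. Our contribution

We prove that on the slow time scale $\tau=\varepsilon t$ the boundary $\Gamma=\partial E$ of a patch moves with outward normal velocity
$$V=\operatorname{div}_\Gamma\!\left(\frac{\nabla_\Gamma\phi_E}{\partial_\nu\phi_E}\right). \tag{1.2}$$
The initial density only has to be close to the patch in $L^1$, and no transition profile is prescribed. In the planar quadratic setting of [19] we then treat arbitrary data and all times.

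### 1.3. Summary of Main Theorems

A *classical solution* of (1.2) on $[0,T]$ is a family of open sets $E(\tau)\Subset\Omega$ whose boundaries $\Gamma(\tau)$ form a smooth family of closed hypersurfaces, on which $\partial_\nu\phi_{E(\tau)}>0$ and (1.2) holds. The sign condition is the strict form of the entropy condition above.

**Theorem 1.3 (Existence of the Interface Flow).** *Under Assumption 1.2, every smooth open set $E_0\Subset\Omega$ with $\partial_\nu\phi_{E_0}>0$ on $\partial E_0$ is the initial set of a classical solution on some interval $[0,T]$.*

We measure the distance from a density to a patch by
$$H(\rho|E)=\int_\Omega\min\{\operatorname{dist}(x,\partial E),1\}\,|\rho-1_E|\,dx .$$
Put $m_\kappa=\min_{[\kappa,1-\kappa]}m$. Let $\beta_\varepsilon=\varepsilon^2$ in the nondegenerate case, and $\beta_\varepsilon=\inf_{0<\kappa\le1/4}(\kappa+\varepsilon/m_\kappa)$ otherwise. In both cases $\beta_\varepsilon\to0$ as $\varepsilon\to0$.

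**Theorem 1.4 (Sharp-Interface Limit).** *Let Assumptions 1.1 and 1.2 hold, and let $E(\tau)$ be a classical solution on $[0,T]$. There are $C,\delta_*,\varepsilon_*>0$ such that, for $0<\varepsilon\le\varepsilon_*$, every weak solution of (1.1) with $H(\rho(0)|E(0))\le\delta_*$ satisfies*
$$\sup_{0\le t\le T/\varepsilon}\Big(H\big(\rho(t)|E(\varepsilon t)\big)+\|\rho(t)-1_{E(\varepsilon t)}\|_{L^1}^2\Big)\le C\Big(H\big(\rho(0)|E(0)\big)+\beta_\varepsilon\Big). \tag{1.3}$$
*In the nondegenerate case with $\rho(0)=1_{E(0)}$, the $L^1$ error is therefore $O(\varepsilon)$. This order is optimal.*

**Theorem 1.5 (Selection of the Disk).** *Let $\Omega=\mathbb R^2$ and $W(z)=|z|^2/2$, and consider the nondegenerate case with $0<\varepsilon\le\min\{1,c_0/4\}$. Let $\rho$ be a weak solution of unit mass whose second moment is locally bounded in time. Let $B(t)$ be the disk of unit area centred at its barycentre.*

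1. *There are $C,\lambda>0$, depending only on $c_0$ and an upper bound for the initial variance, such that*
$$\|\rho(t)-1_{B(t)}\|_{L^1}\le C\big(e^{-\lambda\varepsilon t}+\varepsilon^{1/4}\big)\qquad\text{for all }t\ge0. \tag{1.4}$$
2. *Estimate (1.3) also holds in this setting when $|E(0)|=1$, with constants that depend in addition on the variance bound. Centrally symmetric sets $\{r<r(\tau,\theta)\}$ evolve, for all $\tau\ge0$, by the logarithmic diffusion equation $\partial_\tau r^2=\partial_\theta^2\log r^2$. In particular, the time scale $1/\varepsilon$ in (1.4) cannot be shortened.*

### 1.4. Strategy of the Proof

In the slow time, equation (1.1) reads
$$\partial_\tau\rho=\Delta\Phi(\rho)+\operatorname{div}(\omega u),\qquad \omega=m(\rho)/\varepsilon,\quad u=u_\rho. \tag{1.5}$$
Heuristically, the normal fluxes balance in the transition layer, so that $\omega\approx|\nabla\Phi(\rho)|/\partial_\nu\phi$. The integral of $\omega$ across the layer is then $1/\partial_\nu\phi$, and the remaining tangential flux gives (1.2).

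The proof does not identify $\omega$. We test (1.5) with a function $\psi$ that increases along $u$, which produces a term $-\omega\,u\cdot\nabla\psi$. The mixing entropy produces a term $-|\nabla\Phi(\rho)|^2/\omega$. The arithmetic–geometric mean inequality eliminates $\omega$ from their sum, as in the Modica–Mortola argument, and with it both $m$ and $\varepsilon$.

What remains is a static inequality, which we prove for a suitable $\psi$ built from the limit flow. For Newtonian singularities it requires a maximal estimate for the error in the field.

### 1.5. Limitations and Open Problems

Theorem 1.4 does not cover singularities of (1.2) or contact with $\partial\Omega$. We do not prove that the inviscid Keller–Segel flow converges as $t\to\infty$, a question raised in [18]. Corollary 4.1 joins the inviscid and slow stages when it converges to a smooth patch with $\partial_\nu\phi>0$. Selection from arbitrary data is proved only for the planar quadratic potential, and we do not expect the exponent $1/4$ in (1.4) to be sharp.

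**Example 1.6.** In case (A), let $W(z)=w(|z|)$ with $w'>0$. Every smooth bounded convex set satisfies the hypothesis of Theorem 1.3, because $(x-y)\cdot\nu(x)>0$ for $x\in\partial E$ and $y\in E$. In case (B), the same is true of a sufficiently small homothetic copy of such a set around an interior point. At scale $r$, its free-space field has normal component of order $r$, while the boundary correction is $O(r^d)$.

### 1.6. Structure of the Paper

Section 2 proves Theorem 1.3. Section 3 establishes the field estimate and the static inequality. Sections 4 and 5 prove Theorems 1.4 and 1.5.

## 2. Patch Fields and Existence of the Interface Flow

In case (B), the Neumann Green function gives
$$\phi_\rho=W*\rho+\int_\Omega G_0(\cdot,y)\rho(y)\,dy .$$
Here $-W$ is the Bessel kernel, $W$ satisfies (A), and $G_0\in C^\infty(\Omega\times\overline\Omega)$. In case (A) we set $G_0=0$.

In both cases $|\nabla W(z)|\le C(1+|z|^{1-d})$. Hence, for $|f|\le1$,
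$$|u_f|\le C\big(\|f\|_{L^1}+\|f\|_{L^1}^{1/d}\big)\ \text{ locally uniformly in }\Omega,\qquad \|\operatorname{div}u_f\|_{L^\infty(\Omega)}\le C(1+\|f\|_{L^1}). \tag{2.1}$$

### 2.1. Regularity of the Field of a Patch

**Lemma 2.1.** *Let $\Gamma_0$ be a smooth closed hypersurface. Let $\Xi:\Gamma_0\to\partial E$ range over uniformly bi-Lipschitz parametrizations of boundaries of sets $E$ contained in a fixed compact subset of $\Omega$. Put $U=u_E\circ\Xi$.*

1. *If $\Xi$ is bounded in $C^{j,\alpha}$, with $j\ge1$ and $0<\alpha<1$, then $U$ is bounded in $C^{j,\alpha'}$ for every $\alpha'<\alpha$.*
2. *If $\Xi$ depends on $\tau$, and its time derivatives up to some order are bounded in every $C^j$, then the same holds for $U$.*
3. *If $\Xi$ is bounded in $C^3$, then $|u_E(y+\sigma\nu(y))-u_E(y)|\le C|\sigma|$ for $y\in\partial E$ and small $|\sigma|$.*

*Proof.* The contribution of $G_0$ is smooth. The rest of $u_E(x)$ equals $-\int_{\partial E}W(x-y)\nu(y)\,dS(y)$. By a partition of unity, it suffices to consider integrals
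$$\int W\big(\Xi(\xi)-\Xi(\xi')\big)\,\vartheta(\xi,\xi')\,\mathbf n(\xi')\,d\xi',\qquad \xi,\xi'\in\mathbb R^{d-1},$$
where $\vartheta$ is a smooth cutoff and $\mathbf n$ is a polynomial in $D\Xi$. By approximation we may assume that $\Xi$ is smooth.

Substitute $\xi'=\xi+z$ and differentiate at most $j$ times in $\xi$. Each derivative that falls on $W$ brings a factor $\partial^\mu\Xi(\xi)-\partial^\mu\Xi(\xi')$. With $r=|\xi-\xi'|$, this factor is $O(r)$ for $|\mu|<j$ and $O(r^\alpha)$ for $|\mu|=j$. In the term containing $\partial^j\mathbf n$, integrate by parts once in $\xi'$ and subtract $\partial^{j-1}\mathbf n(\xi)$.

Since $|D^iW(z)|\le C|z|^{2-d-i}$ near $0$ for $i\ge1$, every resulting integrand $K$ satisfies
$$|K(\xi,\xi')|\le Cr^{1-d+\alpha},\qquad |K(\xi+z,\xi')-K(\xi,\xi')|\le C|z|^\alpha r^{1-d}\quad\text{for } r\ge2|z|.$$
Its integral therefore has modulus of continuity $C|z|^\alpha\log(1/|z|)$, which proves (1). Time derivatives produce factors of the same form, which proves (2).

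Off $\partial E$, the Jacobian of $u_E$ is $-\int_{\partial E}\nu\otimes\nabla W(x-y)\,dS$ plus a smooth term. The part due to $W_0$ converges absolutely and is bounded. The part due to $N$ is the gradient of a single-layer potential with Hölder density, which is bounded on each side of $\partial E$. Since $u_E$ is continuous, (3) follows. ∎

### 2.2. Proof of Theorem 1.3

Let $\Gamma_0=\partial E_0$ have outer normal $\nu_0$. We look for $\Gamma(\tau)$ as the image of $\Xi(y)=y+h(\tau,y)\nu_0(y)$, and we let $U[h]$ be as in Lemma 2.1.

Equation (1.2) reads $V=\operatorname{div}_\Gamma\big(u_E/(u_E\cdot\nu)-\nu\big)$. It therefore takes the form
$$\partial_\tau h=A(y,h,\nabla h,U[h]):\nabla^2h+A_0(y,h,\nabla h,U[h],\nabla U[h]), \tag{2.2}$$
with coefficients that are smooth while $h$, $\nabla h$ and $U[h]-U[0]$ are small. At $h=0$ the variation of the normal is $-\nabla h$. This gives $A=I+p\otimes p$ at $h=0$, where $p=\nabla_{\Gamma_0}\phi_{E_0}/\partial_\nu\phi_{E_0}$. Thus (2.2) is uniformly parabolic near $h=0$.

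Let $\alpha=1/(3d)$, and let $\mathcal K$ be the set of $h$ with $h(0)=0$ and norm at most $\Lambda$ in $C^{1+\alpha/2,2+\alpha}([0,T]\times\Gamma_0)$. If $T$ is small in terms of $\Lambda$, every $h\in\mathcal K$ is small in $C^2$. By Lemma 2.1, $U[h]$ is then bounded in $C^{1,1/2}$, independently of $\Lambda$.

Apply (2.1) to the difference of two patches, and to the difference of a patch and its translate. This gives
$$\|U[h](\tau)-U[h](\tau')\|_{L^\infty}\le C(\Lambda|\tau-\tau'|)^{1/d}.$$
By interpolation, both $h$ and $U[h]$ have time modulus $C(\Lambda|\tau-\tau'|)^\alpha$ in $C^1$. For $\Lambda^2T\le1$, the coefficients of (2.2) evaluated at $h$ are thus bounded in $C^{\alpha/2,\alpha}$, independently of $\Lambda$.

By the linear Schauder estimates [15], the linear problem with these coefficients and zero initial datum has a unique solution, whose norm is at most some $\Lambda_0$ independent of $\Lambda$. Take $\Lambda=\Lambda_0$. The solution map sends $\mathcal K$ into itself. It is continuous in the uniform topology, in which the convex set $\mathcal K$ is compact. Schauder's fixed point theorem gives a solution of (2.2).

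Suppose that $h$ is bounded in $C^{j,\alpha_j}$ with $j\ge2$. By Lemma 2.1 and interpolation in time, the coefficients have $j-1$ spatial derivatives that are Hölder continuous in $(\tau,y)$. Hence $h$ is bounded in $C^{j+1,\alpha_{j+1}}$ for some $\alpha_{j+1}>0$. By induction, $h$ is smooth in space. Smoothness in time then follows from (2.2) and Lemma 2.1(2). ∎

## 3. The Field Estimate and the Calibration Inequality

Fix a classical solution on $[0,T]$. Constants in Sections 3 and 4 may depend on this solution and on the data in Assumptions 1.1 and 1.2. They do not depend on $\varepsilon$, $\tau$ or $\rho$.

Write $\chi=1_{E(\tau)}$. Let $s$ be the signed distance to $\Gamma=\Gamma(\tau)$, negative in $E$, and let $\pi$ be the nearest-point projection onto $\Gamma$. Choose $\ell_0>0$ so that the normal coordinates $x=y+\sigma\nu(y)$ are regular on $\{|s|\le3\ell_0\}\Subset\Omega$. In these coordinates $dx=J\,d\sigma\,dS(y)$, with $J(y,0)=1$.

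For a density $0\le\rho\le1$, abbreviate $H=H(\rho|E(\tau))$. Splitting the domain at $|s|=\sqrt H$ gives
$$\|\rho-\chi\|_{L^1}\le C\sqrt H\qquad\text{if }H\le1. \tag{3.1}$$

### 3.1. A Maximal Estimate for the Field

For $y\in\Gamma$, define
$$\mathcal N(y)=\sup_{|\sigma|\le\ell_0}|u_\rho-u_E|\big(y+\sigma\nu(y)\big).$$

**Lemma 3.1.** *If $H\le1$, then $\|\mathcal N\|_{L^\infty(\Gamma)}\le CH^{1/(2d)}$ and $\|\mathcal N\|_{L^2(\Gamma)}^2\le CH$.*

*Proof.* The first bound follows from (2.1) and (3.1).

For the second, the term $G_0$ and the part of $\rho-\chi$ in $\{|s|\ge2\ell_0\}$ contribute at most $C\|\rho-\chi\|_{L^1}\le C\sqrt H$ to $\mathcal N$. It remains to consider $f=(\rho-\chi)1_{\{|s|<2\ell_0\}}$. Define on $\Gamma$
$$k(y)=\Big(\int|\sigma||f|\,d\sigma\Big)^{1/2},\qquad q(y)=\int fJ\,d\sigma .$$
Since $|f|\le1$, we have
$$\|k\|_{L^2}^2\le CH,\qquad |q|+\int|f|\,d\sigma\le Ck,\qquad \int|\sigma|^{1/2}|f|\,d\sigma\le Ck^{3/2}. \tag{3.2}$$

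Fix $x=y_0+\sigma_0\nu(y_0)$ with $|\sigma_0|\le\ell_0$. Every point $z=y+\sigma\nu(y)$ with $|\sigma|\le2\ell_0$ satisfies $|x-z|\ge c|y-y_0|$. Hence
$$|\nabla W_0*f|(x)\le C\int_\Gamma|y-y_0|^{1-d+\gamma}k(y)\,dS(y).$$
By Schur's test, the right side has $L^2$ norm at most $C\|k\|_{L^2}$.

For the Newtonian part, let $K_\lambda(z)=c_dz/\max\{|z|,\lambda\}^d$ be the average of $\nabla N$ over $B_\lambda(z)$, where $0<\lambda\le\ell_0$. Then $\|\nabla N-K_\lambda\|_{L^1}\le C\lambda$. The geometric mean of the bounds given by $|K_\lambda|$ and $|DK_\lambda|$ yields
$$|K_\lambda(x-z)-K_\lambda(x-y)|\le C|\sigma|^{1/2}\big(\lambda+|y-y_0|\big)^{1/2-d}.$$
Let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\Gamma$. By (3.2),
$$|\nabla N*f|(x)\le C\lambda+C\lambda^{-1/2}\mathcal M(k^{3/2})(y_0)+|K_\lambda*(q\,dS)|(x). \tag{3.3}$$

The last term is an average of $\nabla N*(q\,dS)$ over $B_\lambda(x)$. It is therefore at most $C\mathcal Mq^*(y_0)$, where
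$$q^*(y)=\sup_{0<|\sigma|\le2\ell_0}|\nabla N*(q\,dS)|\big(y+\sigma\nu(y)\big).$$
The nontangential maximal estimate for single-layer potentials on Lipschitz boundaries [20] gives $\|q^*\|_{L^2(\Gamma)}\le C\|q\|_{L^2(\Gamma)}$.

We may assume that $k$ is not zero almost everywhere. Since $k$ is bounded, we may choose $\lambda=c\,[\mathcal M(k^{3/2})(y_0)]^{2/3}$ with a small fixed $c$. The right side of (3.3) is then at most
$$C[\mathcal M(k^{3/2})(y_0)]^{2/3}+C\mathcal Mq^*(y_0),$$
which does not depend on $\sigma_0$. The operator $\mathcal M$ is bounded on $L^{4/3}$ and on $L^2$, so this function has $L^2$ norm at most $C\|k\|_{L^2}$. ∎

### 3.2. The Calibration

Let $a=\partial_\nu\phi_E$ on $\Gamma$, and let $a_0>0$ be its minimum over $\tau\in[0,T]$. Near $\Gamma$ define
$$g=(a\circ\pi)\,s,\qquad n=\frac{\nabla g}{|\nabla g|},\qquad X=(I-n\otimes n)(u_E\circ\pi).$$
These objects are smooth by Lemma 2.1. Decrease $\ell_0$ so that $\nabla g\neq0$ and $|n-\nabla s|\le1/4$ on $\{|s|\le\ell_0\}$.

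On $\Gamma$ we have $X=\nabla_\Gamma\phi_E$ and $|\nabla g|=a$. Differentiating the identity $X\cdot\nabla g=0$ in the direction $n$ gives $n\cdot\partial_nX=-X\cdot\nabla_\Gamma a/a$. Therefore, on $\Gamma$,
$$\operatorname{div}X=a\operatorname{div}_\Gamma(X/a)=aV=-\partial_\tau g. \tag{3.4}$$
This is the only place where (1.2) is used.

For a vector $P$, write $P^\top=P-(P\cdot n)n$. Its *tilt* is $\mathsf t=|P|-P\cdot n\ge0$.

**Lemma 3.2 (Pointwise inequality).** *Let $u=u_\rho$ and $e=s^2+\mathcal N^2\circ\pi$. There are $e_0,C_1>0$ such that, at every point with $|s|\le\ell_0$ and $e\le e_0$, we have $u\cdot\nabla g\ge a_0^2/4$ and*
$$P\cdot(\nabla g+u)-2\sqrt{u\cdot\nabla g}\,|P|\le P\cdot X+C_1e\,P\cdot\nabla s\qquad\text{for all }P\in\mathbb R^d. \tag{3.5}$$

*Proof.* Lemma 2.1(3) gives $|u-u_E\circ\pi|\le C\sqrt e$. Consequently,
$$\big|u\cdot n-|\nabla g|\big|+|u^\top-X|\le C\sqrt e .$$
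For small $e_0$, both $u\cdot n$ and $|\nabla g|$ are at least $a_0/2$. The left side of (3.5) equals
$$(P\cdot n)\big(\sqrt{|\nabla g|}-\sqrt{u\cdot n}\big)^2+P\cdot X+P^\top\cdot(u^\top-X)-2\sqrt{u\cdot\nabla g}\;\mathsf t .$$
Since $|P^\top|^2\le2\mathsf t|P|$, Young's inequality bounds this expression by
$$P\cdot X-\tfrac{a_0}{2}\mathsf t+Ce|P|.$$
Finally, $|n-\nabla s|\le1/4$ implies $|P|\le\frac43(P\cdot\nabla s+\mathsf t)$. For small $e_0$, the resulting term $\frac43Ce\,\mathsf t$ is absorbed by $\frac{a_0}{2}\mathsf t$. ∎

Choose $\ell<\ell_0$ with $\ell^2\le e_0/2$. By Lemma 3.1, there is $\delta_1\in(0,1]$ such that $H\le\delta_1$ implies $\mathcal N^2\le e_0/2$. Take an even function $\zeta_0\in C_c^\infty((-a_0\ell,a_0\ell);[0,1])$ equal to $1$ near $0$, and set
$$\zeta=\zeta_0(g),\qquad \psi=\int_0^g\zeta_0(r)^2\,dr .$$
Outside $\{|s|<\ell\}$, extend $\zeta$ by zero and $\psi$ by the constants $\pm\int_0^\infty\zeta_0^2$. Then $\psi$ is smooth and has the sign of $s$, and $|\psi|$ is comparable to $\min\{|s|,1\}$. Moreover, $\nabla\psi=\zeta^2\nabla g$ and $\partial_\tau\psi=\zeta^2\partial_\tau g$.

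**Proposition 3.3 (Calibration inequality).** *Suppose $H\le\delta_1$ and put $u=u_\rho$. Then $u\cdot\nabla\psi\ge a_0^2\zeta^2/4$. For every $v\in W^{1,1}(\Omega)$ with $0\le v\le1$,*
$$\int\partial_\tau\psi\,(v-\chi)-\int\nabla v\cdot(\nabla\psi+u)-2\int\sqrt{u\cdot\nabla\psi}\,|\nabla v|\le C\big(H+H(v|E)\big). \tag{3.6}$$

*Proof.* The first claim follows from Lemma 3.2. Put $P=-\nabla v$ and $Y=(\zeta^2-\zeta)\nabla g+(1-\zeta)u$. By (3.5),
$$P\cdot(\nabla\psi+u)-2\sqrt{u\cdot\nabla\psi}\,|P|\le P\cdot Y+\zeta P\cdot X+C_1\zeta e\,P\cdot\nabla s .$$
We integrate the three terms on the right separately.

The field $Y$ vanishes near $\Gamma$, and it has bounded divergence by (2.1). In case (B) it is tangent to $\partial\Omega$. Hence
$$\int P\cdot Y=\int(v-\chi)\operatorname{div}Y\le CH(v|E).$$

The field $X$ is tangent to $\Gamma$, so $\int\zeta P\cdot X=\int(v-\chi)\operatorname{div}(\zeta X)$. By (3.4), the smooth function $\partial_\tau\psi+\operatorname{div}(\zeta X)$ vanishes on $\Gamma$. Therefore
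$$\int\partial_\tau\psi\,(v-\chi)+\int\zeta P\cdot X\le CH(v|E).$$

For the last term we integrate by parts along normal segments, on which $\mathcal N\circ\pi$ is constant. For almost every $y\in\Gamma$,
$$-\int\zeta eJ\,\partial_\sigma v\,d\sigma=\mathcal N(y)^2+\int(v-\chi)\,\partial_\sigma(\zeta eJ)\,d\sigma .$$
Here $|\partial_\sigma(\zeta eJ)|\le C(|\sigma|+\mathcal N(y)^2)$. Integrating over $\Gamma$ gives the bound $C\|\mathcal N\|_{L^2}^2+CH(v|E)$. Lemma 3.1 completes the proof. ∎

## 4. The Sharp-Interface Limit

From now on, solutions are written in the slow time and satisfy (1.5). A prime denotes $d/d\tau$, except on the scalar functions $\Phi$ and $\eta$.

### 4.1. Two Balance Laws

Define
$$H_\psi(\tau)=\int\psi\,(\rho-\chi)=\int|\psi||\rho-\chi|,$$
which is comparable to $H(\rho(\tau)|E(\tau))$. The function $\psi$ vanishes on $\Gamma$ and differs from a constant by a compactly supported function. Testing (1.5) with $\psi$ and using mass conservation gives
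$$H_\psi'=\int\partial_\tau\psi\,(\rho-\chi)+\int\Phi(\rho)\Delta\psi-\int\omega\,u\cdot\nabla\psi. \tag{4.1}$$

For $0<\kappa\le1/4$, define the truncated mixing entropy $\eta$ by
$$\eta''=\frac{\Phi'}{m}\,1_{(\kappa,1-\kappa)},\qquad \eta(0)=\eta(1)=0 .$$
It is convex and nonpositive, and $|\eta'|\le1/m_\kappa$. Set
$$Z=\Phi(1-\kappa)-\Phi(\kappa),\qquad w=\min\{(\Phi(\rho)-\Phi(\kappa))_+,Z\}.$$
The function $\eta'(\rho)$ is a Lipschitz function of $\Phi(\rho)$, with gradient $\nabla w/m(\rho)$. After subtracting $\eta'(0)$, it is an admissible test function. The chain rule for convex functionals [2] gives
$$\Big(\varepsilon\int\eta(\rho)\Big)'=-\int\frac{|\nabla w|^2}{\omega}-\int\nabla w\cdot u, \tag{4.2}$$
where the quotient is zero wherever $\nabla w=0$.

For almost every $\tau$ we have $w\in W^{1,1}(\Omega)$, because $w\in H^1$ vanishes outside the set $\{\rho>\kappa\}$, which has finite measure.

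### 4.2. Proof of Theorem 1.4

We work on a time interval starting at $0$ on which $H\le\delta_1$. All constants below are independent of $\kappa$.

*Step 1: elimination of the mobility.* Put $v=w/Z$. We have $Z\ge\Phi(3/4)-\Phi(1/4)$, and
$$|v-\chi|\le C|\rho-\chi|,\qquad 0\le\Phi(\rho)-w\le1-Z\le C\kappa .$$
It follows that
$$\int\Phi(\rho)\Delta\psi=-Z\int\nabla v\cdot\nabla\psi+O(\kappa),\qquad \rho-\chi=Z(v-\chi)+\rho-\Phi(\rho)+O(\kappa).$$
Since $u\cdot\nabla\psi\ge0$,
$$\omega\,u\cdot\nabla\psi+\frac{|\nabla w|^2}{\omega}\ge2Z\sqrt{u\cdot\nabla\psi}\,|\nabla v| .$$
Add (4.1) and (4.2) and insert these relations. The main terms are bounded by $Z$ times the left side of (3.6). Proposition 3.3 therefore yields
$$\Big(H_\psi+\varepsilon\int\eta(\rho)\Big)'\le CH_\psi+C\kappa+C\int\zeta^2|\rho-\Phi(\rho)| .$$
We integrate in time and use $\eta\le0$ at the initial time:
$$H_\psi(\tau)\le H_\psi(0)+\varepsilon\int|\eta(\rho(\tau))|+C\kappa+C\int_0^\tau\!\Big(H_\psi+\int\zeta^2|\rho-\Phi(\rho)|\Big). \tag{4.3}$$

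*Step 2: general $m$ and $\Phi$.* Integrating (4.1) in time, and using $H_\psi\ge0$ and $u\cdot\nabla\psi\ge a_0^2\zeta^2/4$, we obtain $\int_0^\tau\!\int\zeta^2\omega\le C$. Moreover,
$$|\rho-\Phi(\rho)|\le C\min\{\rho,1-\rho\}\le C\big(\kappa+\varepsilon\omega/m_\kappa\big),\qquad |\eta(\rho)|\le\rho/m_\kappa .$$
The mass is bounded by (3.1). Thus the error terms in (4.3) total at most $C(\kappa+\varepsilon/m_\kappa)$. Optimizing over $\kappa$ gives
$$H_\psi(\tau)\le C\big(H_\psi(0)+\beta_\varepsilon\big)+C\int_0^\tau H_\psi. \tag{4.4}$$

*Step 3: the nondegenerate case.* Now $\rho=\Phi(\rho)$, and we take $\kappa=\varepsilon^2$. Let $\mathsf h(r)=-r\log r-(1-r)\log(1-r)$. Comparing second derivatives gives $|\eta|\le\mathsf h/c_0$. We also have the elementary inequality
$$\mathsf h(r)\le\mu r+e^{-\mu}\qquad(0\le r\le1,\ \mu\ge0). \tag{4.5}$$
Note that $\mathsf h(\rho)=\mathsf h(|\rho-\chi|)$. On $\{|s|<\ell\}$, use (4.5) with $\mu=c_0|\psi|/(2\varepsilon)$ to obtain
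$$\varepsilon|\eta(\rho)|\le\tfrac12|\psi||\rho-\chi|+\frac{\varepsilon}{c_0}e^{-c_0|\psi|/(2\varepsilon)} .$$
The last term has integral $O(\varepsilon^2)$ over this set.

Elsewhere $|\psi|$ is a positive constant, while $|\eta'|\le C|\log\varepsilon|$. So $\varepsilon|\eta(\rho)|\le\frac12|\psi||\rho-\chi|$ there when $\varepsilon$ is small. Altogether,
$$\varepsilon\int|\eta(\rho)|\le\tfrac12H_\psi+C\varepsilon^2 .$$
Hence (4.3) gives (4.4) with $\beta_\varepsilon=\varepsilon^2$.

*Step 4: conclusion.* By Gronwall's lemma, $H(\tau)\le C(H(0)+\beta_\varepsilon)$ as long as $H\le\delta_1$. Choose $\delta_*$ and $\varepsilon_*$ so that the right side is at most $\delta_1/2$. Since $H$ is continuous in $\tau$, the bound holds on all of $[0,T]$. Together with (3.1), this proves (1.3).

*Step 5: optimality.* Let $\rho(0)=1_{E(0)}$. Integrating (4.1) and using (1.3), we find, as $\varepsilon\to0$,
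$$\int_0^T\!\!\int\omega\,u\cdot\nabla\psi\longrightarrow\int_0^T\!\!\int_{E(\tau)}\Delta\psi=\int_0^T\!\!\int_{\Gamma(\tau)}a\,dS>0 .$$
On the other hand, $\omega\le\operatorname{Lip}(m)|\rho-\chi|/\varepsilon$. Hence $\int_0^T\|\rho-\chi\|_{L^1}\,d\tau\ge c\varepsilon$ for small $\varepsilon$. ∎

### 4.3. Matching with the Inviscid Stage

**Corollary 4.1.** *Under the hypotheses of Theorem 1.4 on the equation and on $E(\tau)$, let $\rho^\varepsilon$ be weak solutions of (1.1), written in the original time. Suppose that $\rho^\varepsilon(t)\to\rho^0(t)$ in $L^1$ for each fixed $t$, and that $\rho^0(t)\to1_{E(0)}$ in $L^1$ as $t\to\infty$. Then $\rho^\varepsilon(\tau/\varepsilon)\to1_{E(\tau)}$ in $L^1$ for every $\tau\in(0,T]$.*

*Proof.* Apply Theorem 1.4 from a large fixed time $t_1$. For small $\varepsilon$,
$$\|\rho^\varepsilon(\tau/\varepsilon)-1_{E(\tau-\varepsilon t_1)}\|_{L^1}^2\le C\big(\|\rho^\varepsilon(t_1)-1_{E(0)}\|_{L^1}+\beta_\varepsilon\big).$$
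Let $\varepsilon\to0$, and then let $t_1\to\infty$. ∎

## 5. Selection of the Disk in the Quadratic Regime

In this section we assume the hypotheses of Theorem 1.5. Then $u_\rho=x-c$, where $c(\tau)=\int x\rho\,dx$ is the barycentre.

### 5.1. A Weighted Isoperimetric Estimate

Let $F\subset\mathbb R^2$ have finite measure and locally finite perimeter, with $\int_{\partial^*F}|x|\,dS<\infty$. Define its deficit by
$$\delta(F)=\int_{\partial^*F}(|x|-x\cdot\nu)\,dS=\int_{\partial^*F}|x|\,dS-2|F| .$$
The deficit vanishes on centred disks. The next estimate is in the spirit of the weighted isoperimetric stability inequalities of [4].

**Lemma 5.1.** *For a universal constant $C$,*
$$\int_F|x|^2\,dx-\frac{|F|^2}{2\pi}\le C\,\delta(F)\big(|F|+\delta(F)\big).$$

*Proof.* Write $\delta=\delta(F)$. For $p>0$, let $\Theta(p)$ be the fraction of the circle $\{\pi|x|^2=p\}$ that lies in $F$. Then $|F|=\int\Theta\,dp$, and
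$$\pi\int_F|x|^2\,dx-\frac{|F|^2}{2}=\iint_{p<q}\big(1-\Theta(p)\big)\Theta(q)\,dp\,dq. \tag{5.1}$$

Let $I=\{0<\Theta<1\}$. By slicing in polar coordinates [3], almost every circle indexed by $I$ meets $\partial^*F$ at least twice. With $\hat x=x/|x|$, we have $|\hat x\cdot\nu^\perp|^2\le2(1-\hat x\cdot\nu)$. The coarea formula and the Cauchy–Schwarz inequality give
$$\frac{|I|}{\pi}\le\int_{\partial^*F}|x||\hat x\cdot\nu^\perp|\,dS\le\sqrt{2\delta(2|F|+\delta)}. \tag{5.2}$$
The pairs $(p,q)\in I\times I$ contribute at most $|I|^2$ to (5.1), which is of the required size.

For $\varphi\in C_c^1(0,\infty)$, the divergence theorem gives
$$2\int p\,\varphi(p)\,dD\Theta(p)=-\int_{\partial^*F}\varphi(\pi|x|^2)\,x\cdot\nu\,dS .$$
Thus $\Theta\in BV_{\rm loc}(0,\infty)$. Since $2(x\cdot\nu)_-\le|x|-x\cdot\nu$, we also obtain $\int p\,d(D\Theta)_+\le\delta/4$.

If $p<q$ are not both in $I$, then, for almost every such pair,
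$$\big(1-\Theta(p)\big)\Theta(q)\le\big(\Theta(q)-\Theta(p)\big)_+\le1_{\{\Theta(q)>0\}}\,(D\Theta)_+\big((p,q]\big).$$
By Fubini's theorem, these pairs contribute at most
$$|\{\Theta>0\}|\int p\,d(D\Theta)_+\le(|F|+|I|)\,\delta/4 .$$
Finally, (5.2) gives $|I|\le C(|F|+\delta)$. ∎

### 5.2. Proof of Theorem 1.5(1)

*Step 1: dissipation.* Let $\mathcal E=\frac12\int|x-c|^2\rho$. The local bound on the second moment allows us to test (1.5) with $x$ and $|x|^2$, after a cutoff. This gives
$$\mathcal E'=2-\mathcal A,\qquad \mathcal A=\int\omega|x-c|^2 .$$
The same bound shows that the flux belongs to $L^2$, so (4.2) remains valid. Its last term now equals $2\int w$.

By (4.5) with $\mu=|x-c|^2$,
$$\int|\eta(\rho)|\le\frac1{c_0}\int\mathsf h(\rho)\le\frac{2\mathcal E+\pi}{c_0}, \tag{5.3}$$
uniformly in $\kappa$. We may therefore let $\kappa\to0$ in the integrated form of (4.2), by monotone and dominated convergence. From now on $\eta$ denotes the limiting entropy. For $\mathcal F=\mathcal E-\frac1{4\pi}+\varepsilon\int\eta(\rho)$ we obtain
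$$\mathcal F'=-\mathcal D,\qquad \mathcal D=\mathcal A+\int\frac{|\nabla\rho|^2}{\omega}-4 .$$

Fix a time at which $\mathcal D$ is finite, and place the origin at $c$. Then $|x||\nabla\rho|$ is integrable and $\int x\cdot\nabla\rho=-2$. The arithmetic–geometric mean inequality and the coarea formula give
$$\mathcal D\ge2\int\big(|x||\nabla\rho|+x\cdot\nabla\rho\big)=2\int_0^1\delta(\{\rho>r\})\,dr\ge0. \tag{5.4}$$
Hence $\mathcal F$ is nonincreasing. By (5.3) and $\varepsilon\le c_0/4$,
$$\mathcal E(\tau)\le2\mathcal E(0)+\pi/2,\qquad 0\le\mathcal E-\tfrac1{4\pi}-\mathcal F\le C\varepsilon. \tag{5.5}$$

*Step 2: the dissipation controls the energy.* We claim that
$$\mathcal E-\tfrac1{4\pi}\le C\mathcal D+C\sqrt\varepsilon. \tag{5.6}$$
If $\mathcal D\ge1$, this follows from (5.5).

If $\mathcal D<1$, then $\mathcal A\le5$, so $\int|x|^2\rho(1-\rho)\le5\varepsilon/c_0$. By (5.4), some level $r\in(1/4,3/4)$ gives a set $F=\{\rho>r\}$ with $\delta(F)\le\mathcal D$. Since $|\rho-1_F|\le4\rho(1-\rho)$,
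$$\int|x|^2|\rho-1_F|\le C\varepsilon,\qquad \int|\rho-1_F|\le C\sqrt\varepsilon .$$
The second bound follows from the first by splitting at $|x|=\varepsilon^{1/4}$. In particular, $|F|=1+O(\sqrt\varepsilon)$. Lemma 5.1 now gives
$$2\mathcal E-\frac1{2\pi}\le\int_F|x|^2-\frac{|F|^2}{2\pi}+C\sqrt\varepsilon\le C\mathcal D+C\sqrt\varepsilon,$$
which is (5.6).

*Step 3: decay.* By (5.5) and (5.6), there is $\lambda>0$ such that $\mathcal F'\le-2\lambda\mathcal F+C\sqrt\varepsilon$. Therefore
$$\mathcal E(\tau)-\tfrac1{4\pi}\le Ce^{-2\lambda\tau}+C\sqrt\varepsilon .$$
Let $B$ be the disk of unit area centred at $c$. Since $\rho$ has unit mass and $0\le\rho\le1$,
$$\mathcal E-\frac1{4\pi}=\frac1{2\pi}\int\big|\pi|x-c|^2-1\big|\,|\rho-1_B|\ge\frac1{8\pi}\|\rho-1_B\|_{L^1}^2 .$$
Setting $\tau=\varepsilon t$ proves (1.4). ∎

### 5.3. Proof of Theorem 1.5(2)

The quadratic potential violates (A) only because $\nabla W$ is unbounded. The integrations by parts in Sections 3 and 4 remain valid. Indeed, the second moment is finite, $\operatorname{div}u=2$, and the function $v$ used there vanishes outside $\{\rho>\kappa\}$. Only Lemma 3.1 needs a new proof.

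The flow (1.2) preserves area, so $\rho$ and $\chi$ both have unit mass. Hence $u_\rho-u_E=-\int y\,(\rho-\chi)\,dy$ is constant in space.

Let $B_L$ contain the unit neighbourhood of every $E(\tau)$. The mass of $\rho$ outside $B_L$ is at most $H$. If $H\le1/2$, the variance bound (5.5) therefore gives $|c|\le C$ and $\int|y|^2\rho\le C$. By (3.1) and the Cauchy–Schwarz inequality,
$$|u_\rho-u_E|\le L\|\rho-\chi\|_{L^1}+\sqrt H\Big(\int|y|^2\rho\Big)^{1/2}\le C\sqrt H .$$
This implies both conclusions of Lemma 3.1, and (1.3) follows as before.

Now let $E=\{r<r(\tau,\theta)\}$, with $r$ smooth, positive and $\pi$-periodic in $\theta$. The barycentre is the origin, so $u_E=x$. On the boundary,
$$\partial_\nu\phi_E=\frac{r^2}{\sqrt{r^2+r_\theta^2}}>0,\qquad \frac{|\nabla_\Gamma\phi_E|}{\partial_\nu\phi_E}=\frac{|r_\theta|}{r},\qquad V\,dS=r\,\partial_\tau r\,d\theta,$$
and $\nabla_\Gamma\phi_E$ points in the direction of increasing $r$. Thus (1.2) becomes $r\,\partial_\tau r=\partial_\theta(r_\theta/r)$, that is,
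$$\partial_\tau r^2=\partial_\theta^2\log r^2 .$$
By the maximum principle, $r$ stays between its initial minimum and maximum. The equation is therefore uniformly parabolic, and it has a global smooth $\pi$-periodic solution [15].

Finally, take such a set $E(0)$ that is not a disk, and let $\rho(0)=1_{E(0)}$. By (1.3),
$$\|\rho(t)-1_{E(0)}\|_{L^1}\le C(\varepsilon+\varepsilon t)\qquad\text{for }\varepsilon t\le1 .$$
The solution thus stays at a fixed positive distance from every disk for a time of order $1/\varepsilon$. ∎
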